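\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{examp}{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\J{{\mathcal J}}
\newcommand\M{{\mathcal M}}
\newcommand\K{{\mathcal K}}
\newcommand\mm{{\mathfrak m}}
\newcommand\pp{{\mathfrak p}}
\newcommand\p{\partial}
\newcommand\vp{\varphi}
\newcommand\ot{\otimes}
\newcommand\Char{\operatorname{Char}}
\newcommand\codim{\operatorname{codim}}
\newcommand\rank{\operatorname{rank}}

\begin{document}

\title{Multi-brackets and compatibility of PDEs\\ beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
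\maketitle

\begin{abstract}
Kruglikov and Lychagin characterized formal integrability of generalized complete intersections by the vanishing of multi-brackets. We determine exactly the symbols for which this criterion is valid. We then give bracket criteria, with no restriction on the symbol, for analytic systems that have a formal solution. For such systems it is enough to test syzygies that generate at the associated primes of the symbolic module. This shortens the original list of multi-brackets, and it bounds the order at which integrability is decided independently of the numbers of variables and equations. For scalar systems with a radical symbol ideal the bound is optimal.
\end{abstract}

\section*{Introduction and main results}

The main theorem of \cite{KL} says that an overdetermined system of PDEs of generalized complete intersection type is formally integrable iff its multi-brackets vanish due to the system. The hypothesis limits the number of equations and prescribes the dimension of the characteristic variety. In this paper we find the exact range of that theorem and construct brackets that do the same job outside this range.

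\subsection{Brackets and syzygies}\label{S01}

Let $\E=\{F_1=\dots=F_r=0\}$ be a smooth, possibly non-linear, system on $m$ functions of $n$ variables. Here $F_i$ is a function on an open part of the jet-space $J^{l_i}$, with coordinates $(x,p^j_\sigma)$. We assume $l_i\ge1$ and put $k=\max l_i$. Let $\J_d$ be the ideal generated by the total derivatives $\D_\tau F_i$ with $|\tau|+l_i\le d$, and let $\E_d\subset J^d$ be its zero set. A {\em formal solution\/} is a point $a=(a_d)$ of $\varprojlim\E_d$.

\begin{dfn}
The system is {\em compatible to order $d$ at\/} $a_d\in\E_d$ if for every $1\le e\le d$ the ideal $\J_e$ is generated near $a_e$ by functions with independent differentials, and $\E_e\to\E_{e-1}$ is a submersion at $a_e$. It is {\em formally integrable near\/} $b\in\E_k$ if, over some neighborhood of $b$ and for all $d\ge k$, the map $\E_{d+1}\to\E_d$ is onto and the system is compatible to order $d$ at all points of $\E_d$.
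\end{dfn}

Put $R=\C[\xi_1,\dots,\xi_n]$. The symbol of $F_i$ at a given jet is the row $f_i=(f_i^1,\dots,f_i^m)$, where $f_i^j=\sum_{|\sigma|=l_i}(\p F_i/\p p^j_\sigma)\,\xi^\sigma$. These rows define a graded map
$$
\vp:U=\bigoplus_{i=1}^rRe_i\longrightarrow V=R^m,\qquad e_i\mapsto f_i,\qquad\deg e_i=l_i.
$$
Its cokernel $\M$ is the {\em symbolic module}, and its kernel $Z$ is the module of {\em syzygies}. The support of $\M$ is the affine characteristic variety $\Char=\{\xi\in\C^n:\rank\vp(\xi)<m\}$. We write $Z(b)$ when the jet $b$ has to be shown.

For $z=\sum z_ie_i\in U_d$ put $z(F)=\sum z_i(\D)F_i\in\J_d$. The coefficients of $z$ may be functions on jets, in which case they stand to the left of the derivatives. Complex coefficients are allowed. For a set $I$ of $m+1$ indices the determinant
$$
z_I=\det\bigl(f_i^1,\dots,f_i^m,e_i\bigr)_{i\in I}
$$
is a syzygy of degree $l_I=\sum_{i\in I}l_i$ at every jet. So $[F_I]=z_I(F)$ is a function on $J^{l_I-1}$. Up to sign and modulo $\J_{l_I-1}$ it is the multi-bracket of \cite[\S3.4]{KL}. It {\em vanishes due to the system near\/} $b\in\E_k$ if it belongs to $\J_{l_I-1}$ near every point of $\E_{l_I-1}$ that lies over or under some fixed neighborhood of $b$ in $\E_k$. For general syzygies we use the following local version of this notion.

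\begin{dfn}
A syzygy $z\in Z_d(a)$, or the expression $z(F)$, is {\em fulfilled at\/} $a$ if there is a germ $\tilde z:(J^d,a_d)\to U_d$ with $\tilde z(a_d)=z$ and $\tilde z(F)\in\J_{d-1}$. Equivalently, $z(F)\in\J_{d-1}+\mm_a\J_d$, where $\mm_a$ is the maximal ideal of the ring of germs at $a_d$.
\end{dfn}

Germs are smooth or analytic, according to the system. A multi-bracket that vanishes due to the system is fulfilled.

\subsection{Main results}

We begin with the range of validity of the multi-bracket criterion.

\begin{theorem}\label{A}
Let $r\ge m$.

1. If $\codim\Char=r-m+1$ at $b\in\E_k$, then $\E$ is formally integrable near $b$ iff all multi-brackets vanish due to the system near $b$.

2. Every other real symbol is the symbol of a linear homogeneous system with constant coefficients whose multi-brackets all vanish due to the system, but which is nowhere formally integrable.
\end{theorem}

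In \cite{KL} it is also required that $\rank\vp(\xi)\ge m-1$ for all $\xi\ne0$. The locus where this fails is a cone of codimension at most $2(r-m+2)$ if $m\ge2$. Thus for $m\ge2$ and $n>2(r-m+2)$ no system meets that requirement, while part 1 still applies.

The next theorem is the central result. It has no hypothesis on the symbol, and regularity of the system is a part of its conclusion.

\begin{theorem}\label{B}
Let $\E$ be analytic and have a formal solution $a$. Take any homogeneous syzygies at $a$ that generate the localization $Z_\pp$ for every associated prime $\pp$ of $\M$. Then $\E$ is formally integrable near $a_k$ iff these syzygies are fulfilled at $a$.
\end{theorem}

A formal solution is available whenever $u=0$ solves the system. Neither it nor analyticity can be omitted (\S\ref{S51}). Already for generalized complete intersections the theorem replaces $\binom r{m+1}$ multi-brackets by $\binom{r-m+1}2$ of them.

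\begin{cor}\label{cor}
Let $\E$ be analytic, with a formal solution $a$ at which $\codim\Char=r-m+1\ge1$. Suppose that $f_1,\dots,f_{m-1}$ are linearly independent at a general point of each component of $\Char$. Then $\E$ is formally integrable near $a_k$ iff the brackets
$$
[F_1,\dots,F_{m-1},F_i,F_j],\qquad m\le i<j\le r,
$$
vanish due to the system near $a_k$.
\end{cor}

For the systems of \cite{KL} with equal orders and $r<n+m-1$, the independence holds after a generic constant recombination of the equations.

We say that the symbol has {\em simple characteristics\/} if every associated prime $\pp$ of $\M$ is non-zero and $\M_\pp$ has length one. For $m=1$ this means that $(f_1,\dots,f_r)$ is a non-zero radical ideal. To components of $\Char$ of codimension $c$ we attach a {\em trace bracket\/} $\langle F_1,\dots,F_{m+c-1},F_j\rangle$. It is a determinant summed over characteristic roots, see formula (\ref{trace}).

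\begin{theorem}\label{Cc}
Let $\E$ be analytic, with a formal solution $a$ at which the symbol has simple characteristics.

1. Let all orders be equal, and let $\Char$ have pure codimension $c$. Make generic linear changes of the equations, the unknowns and the independent variables. Then $\E$ is formally integrable near $a_k$ iff the following $\binom c2+(r-m+1-c)$ brackets are fulfilled at $a$:
\begin{equation}\label{list}
\begin{array}{ll}
{}[F_1,\dots,F_{m-1},F_i,F_j],&m\le i<j<m+c,\\[2pt]
\langle F_1,\dots,F_{m+c-1},F_j\rangle,&m+c\le j\le r.
\end{array}
\end{equation}
For arbitrary orders and codimensions the same holds with one such list, suitably numbered, for each irreducible component of $\Char$.

2. In the general case let $c$ be the largest codimension not exceeding $r-m$ of a component of $\Char$, and let $c=0$ if there is none. If $\E$ is compatible at $a$ to order
$$
\max\{(m+1)k,\ c(mk-1)+k\},
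$$
then it is formally integrable near $a_k$.

3. For $m=1$ and all $c,k\ge2$ this order, equal to $(c+1)k-c$, cannot be lowered.
\end{theorem}

Thus each equation in excess of a generalized complete intersection costs one more condition.

For an arbitrary symbol we use {\em partial brackets\/} of level $(s,q)$. They are multi-brackets of the system prolonged to order $q$ in $s$ directions only (\S\ref{S32}).

\begin{theorem}\label{Dd}
Let $\E$ be any analytic system with a formal solution $a$, and let $s$ be the largest codimension of an associated prime of $\M$. Put $q=(m+s)k$ if all associated primes have codimension $s$, and $q=k+(2mk)^{2^s}$ otherwise.

1. In generic linear coordinates, $\E$ is formally integrable near $a_k$ iff its partial brackets of level $(s,q)$ are fulfilled at $a$. In particular, compatibility at $a$ to order $q+mk\binom{q+s}s$ implies formal integrability.

2. Suppose that all associated primes have codimension $s\ge2$. For fixed $m$ and $s$ the above order is $O(k^{s+1})$, and already for $m=1$ it cannot be replaced by $o(k^s)$.
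\end{theorem}

\subsection{Discussion and plan of the paper}

It is classical that a regular system is formally integrable iff the conditions given by a full generating set of $Z$ hold, see \cite{Go} and, in this language, \cite{KL} and \cite[\S1]{K2}. The earlier explicit criteria treat symbols for which such a set can be written down. Besides generalized complete intersections, these are scalar equations whose symbols have a common factor \cite{K1}, products of two transversal complete intersections, and a determined system joined with a symmetry \cite{K2}. Part 1 of Theorem \ref{A} follows the argument of \cite{KL}; we only observe that the rank condition is not needed.

Theorem \ref{B} removes the need for a full generating set. For instance, take second order scalar equations whose symbols are the quadrics defining the rational normal curve in $\C P^{n-1}$. Then $Z$ needs $2\binom{n-1}3$ generators, while (\ref{list}) has $(n-2)(n-3)$ entries. The general estimates for the order of the last obstruction \cite{Sw,H} grow with $n$, whereas those of Theorems \ref{Cc} and \ref{Dd} involve only $m$, $k$ and a codimension.

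Several tools are borrowed. Lifting of relations order by order is the standard method of deformation theory \cite{Ar}. The trace bracket is modelled on the relation between Bezoutians, traces and Jacobians \cite{SS}; degree bounds by liaison are a related technique \cite{CU}. Partial brackets go back to Hermann's use of Cramer's rule \cite{H}, and inverting the Noether variables is how unmixed ideals are treated in \cite{DFGS}. The example in \S\ref{S53} uses a construction of Ullery \cite{U}.

Two questions are not settled here. We do not know the optimal order in Theorem \ref{Cc} for $m>1$, nor the exact exponent between $s$ and $s+1$ in Theorem \ref{Dd}.

Section 1 translates compatibility into the language of syzygies, and Section 2 contains the commutative algebra. The new brackets are constructed in Section 3. The criteria are proved in Section 4, and their sharpness in Section 5.

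\section{Jet-spaces and compatibility conditions}

This section gives the classical criterion in the local form that we need.

\subsection{Compatibility at a point}

The differential of $z(F)$, $z\in U_d$, along the fibers of $J^d\to J^{d-1}$ is $\vp(z)$. It depends only on the $d$-jet. For $d>k$ the function $z(F)$ is affine on these fibers. So if $b\in J^{d-1}$ and $z\in Z_d(b)$, then $z(F)$ is constant on the fiber over $b$, and we denote its value by $z(F)(b)$.

For $\tilde z$ with variable coefficients and values in $U_d$ we have
\begin{equation}\label{shift}
\tilde z(F)\in\J_{d-1}\ \Longrightarrow\ (\xi_i\tilde z)(F)=\D_i\bigl(\tilde z(F)\bigr)-(\D_i\tilde z)(F)\in\J_d.
\end{equation}
Hence the syzygies fulfilled at a formal solution span a graded submodule of $Z$.

\begin{prop}\label{point}
The system is compatible to order $d$ at $a\in\E_d$ iff all homogeneous syzygies of degree at most $d$ are fulfilled at $a$.
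\end{prop}

\begin{proof}
By induction we may assume compatibility to order $d-1$. Choose real vectors $y$ forming a basis of a complement to $Z_d$ in $U_d$. The functions $y(F)$, together with independent generators of $\J_{d-1}$, have independent differentials at $a$. Their zero set projects submersively to $\E_{d-1}$. If all of $Z_d$ is fulfilled, these functions generate $\J_d$ modulo $\mm_a\J_d$. By Nakayama's lemma they generate $\J_d$.

Conversely, assume compatibility to order $d$. Then $G\mapsto d_aG$ identifies $\J_d/\mm_a\J_d$ with the conormal space of $\E_d$. For $z\in Z_d$ the covector $d_az(F)$ is pulled back from $J^{d-1}$. It kills $T\E_d$, hence also $T\E_{d-1}$. So it is the differential of an element of $\J_{d-1}$, and $z$ is fulfilled.
\end{proof}

\subsection{From a point to a neighborhood}

For an open set $W\subset\E_k$ and $d\ge k$, let $W_d$ be the part of $\E_d$ over $W$.

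\begin{prop}\label{step}
Let $d>k$, and let the system be compatible to order $d-1$ at all points of $W_{d-1}$. Suppose that $\dim Z_d$ is constant on $W$, and that $z(F)(b)=0$ for all $b\in W_{d-1}$ and $z\in Z_d(b)$. Then $W_d\to W_{d-1}$ is an affine bundle, and the system is compatible to order $d$ at all points of $W_d$.
\end{prop}

\begin{proof}
The equations of $\E_d$ over $b$ form a solvable affine system of constant rank. This gives the first claim. Extend $z\in Z_d(b)$ to a local section of the bundle $Z_d$ over $W$, and then to a $U_d$-valued function $\tilde z$ on $J^k$. Locally $\tilde z(F)$ vanishes on the preimage of $\E_{d-1}$ in $J^d$, so it lies in $\J_{d-1}$. Now apply Proposition \ref{point}.
\end{proof}

We shall use Hermann's bound \cite{H} in the form given in \cite[\S3]{As}:

\begin{itemize}
\item[(H)] If $K$ is a field and a map $K[\xi_1,\dots,\xi_s]^r\to K[\xi_1,\dots,\xi_s]^m$ is given by a matrix with entries of degree at most $k$, then its kernel is generated by vectors with entries of degree at most $(2mk)^{2^s}$.
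\end{itemize}

\begin{prop}\label{spread}
An analytic system with a formal solution $a$ is formally integrable near $a_k$ iff all homogeneous syzygies are fulfilled at $a$.
\end{prop}

\begin{proof}
Necessity follows from Proposition \ref{point}. Conversely, the same proposition gives compatibility at $a$ to all orders. Compatibility to order $d$ is an open condition, and where it holds the fibers of $\E_d\to\E_{d-1}$ have dimension $\dim\M_d$. Since submersions are open, each function $\dim Z_d$ is constant near $a_k$ on $\E_k$.

By (H) all modules $Z(b)$ are generated in degrees at most $d_0=k+(2mk)^{2^n}$. Choose a connected neighborhood $W$ of $a_k$ on which the system is compatible to order $k$ and $\dim Z_d$ is constant for $d\le d_0$. For $d>d_0$ the space $Z_d(b)=R_{d-d_0}Z_{d_0}(b)$ is both the image and the kernel of maps of vector bundles. Its dimension is therefore both lower and upper semicontinuous, so it is constant on $W$.

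Now let $d>k$. By induction $W_{d-1}$ is a connected analytic manifold, at all points of which the system is compatible to order $d-1$. The values $z(F)(b)$ define an analytic section of $Z_d^*$ over $W_{d-1}$. This section vanishes on the image of $\E_d$, which contains a neighborhood of $a_{d-1}$. Hence it is zero, and Proposition \ref{step} completes the induction.
\end{proof}

\section{Algebra of the symbolic module}

\subsection{The Buchsbaum-Rim complex}\label{S21}

Let $r\ge m$. We need the following facts, valid over any field (\cite{BR}, \cite[\S A2.6]{E}). There is a graded complex $C$ extending $\vp$, with
$$
C_0=V,\qquad C_1=U,\qquad C_i=\Lambda^{m+i-1}U\ot(S^{i-2}V)^*\quad(i\ge2).
$$
The image of $C_2$ is generated by the $z_I$, and the homology of $C$ is supported on $\Char$. Each component of $\Char$ has codimension at most $r-m+1$. If $\codim\Char=r-m+1$, then $C$ is a free resolution of $\M$. In this case the $z_I$ generate $Z$, the numbers $\dim Z_d$ depend only on $n$, $m$ and the $l_i$, and all associated primes of $\M$ have codimension $r-m+1$.

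Split the variables as $\xi'=(\xi_1,\dots,\xi_s)$, $\xi''=(\xi_{s+1},\dots,\xi_n)$, and put $K=\C(\xi'')$. The localization $Z_K=Z\ot_RK[\xi']$ is the syzygy module of the $f_i$ over $K[\xi']$. Let $U_K^q$ be the $K$-span of the $\xi'^\tau e_i$ with $|\tau|+l_i\le q$.

\begin{prop}\label{deg}
The module $Z_K$ is generated by $Z_K\cap U_K^q$ for $q=k+(2mk)^{2^s}$. If $\Char\cap\{\xi''=0\}=\{0\}$, the same is true for $q=(m+s)k$.
\end{prop}

\begin{proof}
The first claim is (H). The second is trivial for $s=0$. For $s\ge1$ we repeat the argument of \cite[Theorem 2.1]{CFN}. The rows $f_i(\xi',t\xi'')$ are homogeneous over $K[t,\xi']$. Their cokernel $\tilde\M$ has finite length modulo $t$, so $\dim\tilde\M\le1$. Thus the homology of their Buchsbaum-Rim complex $C$ has dimension at most one.

The two spectral sequences for local cohomology at the irrelevant ideal $\mm$ now show that $H^p_\mm(\tilde\M)$, $p=0,1$, is a subquotient of $H^{s+1}_\mm(C_{s+1-p})$. The module $C_i$, $i\ge1$, is generated in degrees at most $(m+i-1)k$. Hence $\tilde\M$ has Castelnuovo-Mumford regularity at most $(m+s)k-s-1$, and the syzygies of the rows are generated in degrees at most $(m+s)k$. It remains to put $t=1$.
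\end{proof}

\subsection{Localization at a component}

Define the column $v=(v_1,\dots,v_m)^t$ of polynomials by the identity $\det(f_1,\dots,f_{m-1},y)=y\cdot v$ for all rows $y$. For $m=1$ this gives $v=1$. Put $h_i=f_i\cdot v$. All $h_i$ vanish on $\Char$, and $h_i=0$ for $i<m$.

\begin{prop}\label{loc}
Let $\pp$ be a prime ideal that does not contain all the $v_\mu$. Then $\M_\pp\simeq R_\pp/(h_m,\dots,h_r)$, and $z\mapsto(z_m,\dots,z_r)$ identifies $Z_\pp$ with the syzygy module of $h_m,\dots,h_r$ over $R_\pp$. For $I=\{1,\dots,m-1,i,j\}$ the syzygy $z_I$ goes to the Koszul relation $\pm(h_ie_j-h_je_i)$.
\end{prop}

\begin{proof}
Let $v_\mu\notin\pp$. The rows $f_1,\dots,f_{m-1}$ and the $\mu$-th unit row form a basis of $V_\pp$. So the map $y\mapsto y\cdot v$ from $V_\pp$ to $R_\pp$ is onto, and $f_1,\dots,f_{m-1}$ is a basis of its kernel. This gives the first two claims. The last one follows by expanding $z_I$ along its last column.
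\end{proof}

\section{Trace brackets and partial brackets}

In this section the symbol is taken at one fixed jet.

\subsection{Trace brackets}

Let the symbol have simple characteristics, and let $X$ be a union of components of $\Char$ of the same codimension $c\ge1$. Split the variables as in \S\ref{S21}, with $s=c$. In generic coordinates $X\cap\{\xi''=0\}=\{0\}$. Then $\xi''$ maps each component of $X$ finitely onto $\C^{n-c}$. We call the equations and unknowns {\em adapted to\/} $X$ if neither $v_m$ nor the Jacobian
$$
\Delta=\frac{\p(h_m,\dots,h_{m+c-1})}{\p(\xi_1,\dots,\xi_c)}
$$
vanishes identically on a component of $X$.

If $X$ is irreducible, with prime ideal $\pp$, this is achieved by renumbering. Indeed, $\M_\pp$ has length one, so $\vp$ has rank $m-1$ at $\pp$, and we may assume $v_m\notin\pp$. By Proposition \ref{loc} the $h_i$ generate $\pp R_\pp$. Hence $c$ of them do, say $h_m,\dots,h_{m+c-1}$. At a general point of $X$ their differentials span the conormal space, and $\xi''$ is a local coordinate system on $X$. So $\Delta\ne0$ there.

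If all orders are equal, then the changes $\vp\mapsto A\vp B$ with constant invertible matrices are allowed. Adaptedness to one component is a non-empty Zariski open condition on $(A,B)$. So a generic real change is adapted to all of $X$.

Assume adaptedness. For two points $\xi=(\xi',\xi'')$ and $\eta=(\eta',\xi'')$ write
$$
f_i(\xi)-f_i(\eta)=\sum_{\alpha=1}^c(\xi_\alpha-\eta_\alpha)f_{i,\alpha}(\xi,\eta),
$$
where the rows $f_{i,\alpha}$ are the successive divided differences. They are homogeneous of degree $l_i-1$, and $f_{i,\alpha}(\xi,\xi)=\p f_i/\p\xi_\alpha$. Fix $j\ge m+c$, and form the following columns, indexed by $i\in\{1,\dots,m+c-1,j\}$:
$$
f^\mu=\bigl(f_i^\mu(\xi)\bigr),\qquad g_\alpha=\bigl(f_{i,\alpha}(\xi,\eta)\cdot v(\eta)\bigr),\qquad e=(e_i).
$$
For general $\xi''$ put
\begin{equation}\label{trace}
\zeta_j(\xi)=\sum_{\eta\in X,\ \eta''=\xi''}\frac{\det(f^1,\dots,f^{m-1},g_1,\dots,g_c,e)}{v_m(\eta)}.
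\end{equation}
The {\em trace bracket\/} is $\langle F_1,\dots,F_{m+c-1},F_j\rangle=\zeta_j(F)$. The next statement shows that this makes sense.

\begin{prop}\label{tr}
The vector $\zeta_j$ is a homogeneous polynomial syzygy of degree at most $c(mk-1)+k$. Its coefficient of $e_j$ equals $\Delta$ on $X$.
\end{prop}

\begin{proof}
For $\eta\in X$ we have $f_i(\eta)\cdot v(\eta)=h_i(\eta)=0$. Therefore
\begin{equation}\label{rel}
\sum_{\mu=1}^mv_\mu(\eta)f^\mu=\sum_{\alpha=1}^c(\xi_\alpha-\eta_\alpha)g_\alpha.
\end{equation}
If $v_m(\eta)\ne0$, then every $f^\mu$ lies in the span of $f^1,\dots,f^{m-1},g_1,\dots,g_c$. So each determinant in (\ref{trace}) vanishes when $e$ is replaced by $f^\mu$. This means that $\vp(\zeta_j)=0$.

Let $\omega_\mu$ be the determinant of the columns $f^1,\dots,f^m,g_1,\dots,g_c,e$ with $f^\mu$ omitted. By (\ref{rel}), $v_\mu(\eta)\omega_m=\pm v_m(\eta)\omega_\mu$. Each $\omega_\mu$ is a form of degree $c\ge1$ in $v(\eta)$ with polynomial coefficients. Taking $\mu$ with the largest $|v_\mu(\eta)|$, we see that $\omega_m/v_m(\eta)$ is bounded when $\xi$ and $\eta$ are bounded. The projection $X\to\C^{n-c}$ is proper. So $\zeta_j$ is a polynomial in $\xi'$ whose coefficients are locally bounded rational functions of $\xi''$, that is, polynomials. It is homogeneous of degree
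$$
l_1+\dots+l_{m+c-1}+l_j-c+(c-1)(l_1+\dots+l_{m-1})\le c(mk-1)+k.
$$

Finally let $\xi$ be a general point of $X$. Then $f^m$ lies in the span $L$ of $f^1,\dots,f^{m-1}$. For $\eta\ne\xi$, equation (\ref{rel}) is a non-trivial relation between the $g_\alpha$ modulo $L$. So only the term $\eta=\xi$ of (\ref{trace}) survives. In this term the Leibniz rule gives $g_\alpha\equiv(\p h_i/\p\xi_\alpha)$ modulo $L$. Since $h_i=0$ for $i<m$, the cofactor of $e_j$ becomes block triangular and equals $v_m\Delta$.
\end{proof}

\begin{prop}\label{gen}
The syzygies of the brackets (\ref{list}) generate $Z_\pp$ for the prime ideal $\pp$ of every component of $X$.
\end{prop}

\begin{proof}
Since $\Delta$ is a unit of $R_\pp$, subtracting multiples of the $\zeta_j$ reduces any syzygy to one with $z_j=0$ for all $j\ge m+c$. By Proposition \ref{loc} it then corresponds to a syzygy of $h_m,\dots,h_{m+c-1}$. These elements form a regular system of parameters of $R_\pp$, because $\Delta\notin\pp$. So their syzygies are generated by the Koszul relations, which correspond to the multi-brackets in (\ref{list}).
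\end{proof}

\begin{examp}
Let $m=c=1$, $f_1=gq_1$, $f_2=gq_2$ and $X=\{g=0\}$, with $g$ square-free. Then $f_{i,1}=f_i(\xi)/(\xi_1-\eta_1)$, and (\ref{trace}) gives $\zeta_2=(\p g/\p\xi_1)(q_1e_2-q_2e_1)$. The second factor is the syzygy behind the reduced bracket of \cite{K1}.
\end{examp}

\subsection{Partial brackets}\label{S32}

Now let the symbol be arbitrary. Fix $0\le s\le n$ and $q\ge k$, and expand
$$
\xi'^\tau f_i^j=\sum_\sigma A_{\tau i}^{\sigma j}(\xi'')\,\xi'^\sigma.
$$
The matrix $A$ has rows $(\tau,i)$ with $|\tau|+l_i\le q$ and columns $(\sigma,j)$ with $|\sigma|\le q$. It is the weighted symbol of the equations $\D_\tau F_i=0$, regarded as a system in the variables $x^{s+1},\dots,x^n$ on the unknowns $\p_\sigma u^j$.

Let $\rho$ be the rank of $A$ over $K$, and fix a non-zero minor of size $\rho$. Border this minor by one more row of $A$ and by the column with entries $\xi'^\tau e_i$. The resulting determinant is an element $z\in U$. We call $z(F)$ a {\em partial bracket of level\/} $(s,q)$. There is one for each row outside the minor. For $s=0$ and $\rho=m$ these are ordinary multi-brackets.

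\begin{prop}\label{partial}
These vectors $z$ are homogeneous syzygies of degree at most $q+mk\binom{q+s}s$. They form a basis of $Z_K\cap U_K^q$ over $K$.
\end{prop}

\begin{proof}
The space $Z_K\cap U_K^q$ is the left kernel of $A$, and by Cramer's rule the vectors $z$ form a basis of it. A non-zero entry $A^{\sigma j}_{\tau i}$ is homogeneous of degree $|\tau|+l_i-|\sigma|\le k$. So $z$ is homogeneous of degree at most $q+k\rho$, and $\rho$ is at most the number $m\binom{q+s}s$ of columns.
\end{proof}

\section{Compatibility criteria}

\subsection{The range of the multi-bracket criterion}\label{S41}

\begin{proof}[Proof of Theorem \ref{A}]
1. Suppose that $\E$ is formally integrable near $b$. The function $[F_I]$ on $J^{l_I-1}$ lies in $\J_{l_I}$, so it vanishes on the image of $\E_{l_I}$. Near the points in question this image is all of $\E_{l_I-1}$, and $\J_{l_I-1}$ is the ideal of that submanifold. Hence $[F_I]\in\J_{l_I-1}$.

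Conversely, let the brackets vanish due to the system. By semicontinuity of dimension, $\codim\Char=r-m+1$ on a neighborhood $W$ of $b$. By \S\ref{S21} the spaces $Z_d$ have constant dimension on $W$ and are spanned by vectors $\xi^\tau z_I$. By (\ref{shift}) the corresponding functions $(\xi^\tau z_I)(F)$ lie in $\J_{d-1}$. Proposition \ref{point} gives compatibility to order $k$ on $W$. Then Proposition \ref{step} applies successively to all $d>k$.

2. Let $\codim\Char<r-m+1$. For a constant real matrix $B$ with rows $B_i$ consider the system
\begin{equation}\label{const}
F_i=\bigl(f_i(\p)+B_i\bigr)\cdot u=0,\qquad1\le i\le r.
\end{equation}
The determinant with rows $(f_i(\D)+B_i,\,F_i)$, $i\in I$, is zero, because the operators commute. It differs from $[F_I]$ by an element of $\J_{l_I-1}$. So all multi-brackets vanish due to the system.

Here $\E_d=\R^n\times L_d$ with linear spaces $L_d$. Suppose that (\ref{const}) is formally integrable somewhere. Then all maps $L_d\to L_{d-1}$ are onto. Hence $\dim L_d=\sum_{e\le d}\dim\M_e$, and every element of $L_d$ extends to a formal solution. Complex formal solutions at a point are the linear functionals on $\M_B=V/\sum R(f_i+B_i)$. So the image of $V_{\le d}$ in $\M_B$ has dimension $\dim L_d$. It follows that $\M_B\ne0$ and $\dim\M_B=\dim\M>n-(r-m+1)$.

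On the other hand, the pairs $(\xi,B)$ with $\rank(\vp(\xi)+B)<m$ form a variety of codimension $r-m+1$ in $\C^n\times\C^{rm}$. So for a generic real $B$ the support of $\M_B$ is empty or has dimension at most $n-(r-m+1)$. For such $B$ the system is nowhere formally integrable.
\end{proof}

\subsection{Proof of the localization theorem}\label{S42}

We regard the system as a deformation of its symbol. The first non-zero obstruction to lifting the syzygies is then $R$-linear. The formal solution forces it to take values in a module on which every homogeneous non-zero-divisor of $\M$ acts injectively.

\begin{proof}[Proof of Theorem \ref{B}]
Necessity follows from Proposition \ref{spread}. Assume that the given syzygies are fulfilled, and let $Z'$ be the module they generate. We may suppose that they are finite in number. The annihilator of $Z/Z'$ is a homogeneous ideal contained in no associated prime of $\M$. So there is a homogeneous $h\in R$ such that
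$$
hZ\subset Z'\quad\text{and}\quad h:\M\to\M\ \text{is injective.}
$$
Fix $d$. By Proposition \ref{spread} it is enough to show that all of $Z_d$ is fulfilled.

\smallskip
{\bf 1.} {\it Scaling.} Place the base point at $x=0$, and pass to Taylor series at $a$. Let $u_0$ be the power series given by $a$. The substitution $u\mapsto u+u_0$ commutes with total derivatives. So we may assume that $a$ is the zero jet and that every $F_i$ lies in the ideal $(p)$ generated by the $p^j_\sigma$.

Choose $N$ greater than $k$, $d$ and the degrees of the given syzygies. Give $x^i$ weight $1$ and $p^j_\sigma$ weight $N-|\sigma|$. A power series $G$ in $x$ and the jets of order less than $N$ is a sum of polynomials $G_w$ of weights $w\ge0$. Put $G^t=\sum t^wG_w$. This is an element of $P[[t]]$, where $P=\C[x,p^j_\sigma]$ is the ring of polynomials in $x$ and all jets.

A monomial of $F_i$ of degree at least two in $p$ has weight at least $2(N-l_i)>N-l_i$. A monomial $x^\alpha p^j_\sigma$ of $F_i$ has weight greater than $N-l_i$, unless $\alpha=0$ and $|\sigma|=l_i$. Hence
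$$
\tilde F_i:=t^{l_i-N}F_i^t=f_i(\D)\cdot u+O(t),
$$
and all coefficients of this series lie in $(p)$. Define the $P[[t]]$-linear map
$$
\Phi:(P\ot_\C U)[[t]]\to P[[t]],\qquad G\ot y\mapsto G\cdot y(\tilde F).
$$
It commutes with $\D_i$ if we set $\D_i(G\ot y)=\D_iG\ot y+G\ot\xi_iy$. For homogeneous $y$ of degrees less than $N$ and series $G_y$ as above we have
\begin{equation}\label{scale}
\Phi\Bigl(\sum t^{N-\deg y}G_y^t\ot y\Bigr)=\Bigl(\sum G_y\,y(F)\Bigr)^t.
\end{equation}

Let $\Phi_0:P\ot U\to P$ be the reduction of $\Phi$ modulo $t$, with image $I_0$ and kernel $\K$. Identify $V$ with the space of linear forms in $p$, so that $P=\C[x]\ot S(V)$, the symmetric algebra being taken over $\C$. Then $I_0$ is generated by the linear forms $\vp(U)$, and
$$
Q=P/I_0=\C[x]\ot S(\M).
$$
Independent linear forms make a regular sequence. So $\K$ is generated over $P$ by $1\ot Z$ and by the Koszul relations $\vp(y)\ot y'-\vp(y')\ot y$.

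A {\em lift\/} of $\kappa\in\K$ is a series $\tilde\kappa\equiv\kappa\pmod t$. We call it {\em exact\/} if $\Phi\tilde\kappa=0$. The Koszul relations have the exact lifts $y(\tilde F)\ot y'-y'(\tilde F)\ot y$. Each given syzygy $z$ has an exact lift as well. Indeed, since $z$ is fulfilled, $z(F)-\sum G_y\,y(F)=0$, where $\deg y\le\deg z$, and $G_y(a)=0$ if $\deg y=\deg z$. Apply (\ref{scale}) to this identity and divide by $t^{N-\deg z}$.

\smallskip
{\bf 2.} {\it The operator $h(\D)$ is injective on $Q_+=\C[x]\ot\bigoplus_{\nu\ge1}S^\nu\M$.} On $Q$ the operator $\D_i$ is the sum of $\p_{x^i}$ and the derivation induced by $\xi_i$. It preserves $\nu$. Taking the terms of highest degree in $x$ reduces the claim to $S^\nu\M$. This space embeds in $\M^{\ot\nu}$, where our operator acts as multiplication by $h(\xi^{(1)}+\dots+\xi^{(\nu)})$. Taking the terms of highest degree in the first factor reduces the claim to the map $h\ot1\ot\dots\ot1$, which is injective.

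\smallskip
{\bf 3.} {\it Lifting.} We prove by induction on $j\ge1$:

\begin{itemize}
\item[$(L_j)$] Every $\kappa\in\K$ has a lift with $\Phi\tilde\kappa\equiv0\pmod{t^j}$.
\end{itemize}
The case $j=1$ is trivial. Assume $(L_j)$. It has the following consequence:

\begin{itemize}
\item[$(L_j')$] If $\lambda\equiv0\pmod t$ and $\Phi\lambda\equiv0\pmod{t^j}$, then the coefficient of $t^j$ in $\Phi\lambda$ lies in $I_0$.
\end{itemize}
To see this, write $\lambda=t^e\kappa+O(t^{e+1})$ with $e\ge1$. If $e\ge j$, the claim is clear. If $e<j$, then $\kappa\in\K$, and we subtract $t^e\tilde\kappa$, with $\tilde\kappa$ given by $(L_j)$. This increases $e$ and does not change $\Phi\lambda$ modulo $t^{j+1}$. After finitely many such steps $e\ge j$.

For $\kappa\in\K$ take a lift as in $(L_j)$, and let $\theta(\kappa)\in Q$ be the class of the coefficient of $t^j$ in $\Phi\tilde\kappa$. By $(L_j')$ it does not depend on the lift. Therefore $\theta:\K\to Q$ is $P$-linear, commutes with the $\D_i$, and kills every element that has an exact lift. In particular it kills the Koszul relations and $1\ot Z'$.

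The values of $\theta$ lie in $Q_+$, because the coefficients of every $y(\tilde F)$ lie in $(p)$. For $z\in Z$ we have
$$
h(\D)\,\theta(1\ot z)=\theta(1\ot hz)=0,
$$
so $\theta(1\ot z)=0$ by step 2. Thus $\theta=0$. The coefficient of $t^j$ in $\Phi\tilde\kappa$ is therefore of the form $\Phi_0\lambda$, and the lift $\tilde\kappa-t^j\lambda$ proves $(L_{j+1})$.

\smallskip
{\bf 4.} {\it Return to the order filtration.} Choose graded decompositions $U=Z\oplus T$ and $V=\vp(T)\oplus\Pi$ of vector spaces. The subring $\C[x]\ot S(\Pi)$ maps isomorphically onto $Q$. Let $y$ run through a homogeneous basis of $T_{\le d}$. The functions $x$, $y(F)$ and a homogeneous basis of $\Pi_{\le d}$ are formal coordinates on $J^d$ at $a_d$, since their Jacobi matrix is block triangular with invertible diagonal blocks. So for $z\in Z_d$ we can write
$$
z(F)=\sum G_y\,y(F)+H,
$$
where $H$ is a power series in $x$ and $\Pi_{\le d}$.

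Suppose $H\ne0$, and let $H_w$ be its part of lowest weight. By (\ref{scale}), $H^t=\Phi\lambda$ with $\lambda\equiv0\pmod t$. So $w\ge1$, and $(L_w')$ gives $H_w\in I_0$. But $H_w$ is a non-zero element of $\C[x]\ot S(\Pi)$, a contradiction. Hence $H=0$.

Differentiating at $a_d$ along the fiber of $J^d\to J^{d-1}$, we get $\sum_{\deg y=d}G_y(a)\vp(y)=0$. So $G_y(a)=0$ when $\deg y=d$. Thus $z(F)\in\J_{d-1}+\mm_a\J_d$ in the ring of formal power series. That ring is faithfully flat over the ring of convergent series, so $z$ is fulfilled.
\end{proof}

\begin{rk}
Analyticity was used only in the last sentence and in Proposition \ref{spread}. For a smooth linear homogeneous system, the formal conclusion at the zero jet over $x$ already shows that all maps $\E_d\to\E_{d-1}$ are onto over $x$. So such a system is formally integrable if the numbers $\dim Z_d$ are constant and, at every $x$, syzygies as in Theorem \ref{B} are fulfilled.
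\end{rk}

\subsection{The explicit criteria}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity is contained in Theorem \ref{A}. By \S\ref{S21} every associated prime $\pp$ of $\M$ is minimal and has codimension $r-m+1$. By hypothesis it does not contain all the $v_\mu$. By Proposition \ref{loc} the $r-m+1$ elements $h_m,\dots,h_r$ are a system of parameters of the regular ring $R_\pp$, hence a regular sequence. Their syzygies are generated by the Koszul relations. So the listed $z_I$ generate $Z_\pp$, and Theorem \ref{B} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cc}, parts 1 and 2]
The associated primes of $\M$ are the ideals of the components of $\Char$. So part 1 follows from Proposition \ref{gen} and Theorem \ref{B}.

The multi-brackets have degree at most $(m+1)k$. Trace brackets occur only for components of codimension at most $r-m$, and by Proposition \ref{tr} their degrees are at most $c(mk-1)+k$. Under the hypothesis of part 2 all these brackets are fulfilled, by Proposition \ref{point}.
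\end{proof}

\begin{proof}[Proof of Theorem \ref{Dd}, part 1]
Every associated prime $\pp$ has $\dim R/\pp\ge n-s$. In generic coordinates, therefore, $\pp\cap\C[\xi'']=0$, and $R_\pp$ is a localization of $K[\xi']$. If all associated primes have codimension $s$, then also $\Char\cap\{\xi''=0\}=\{0\}$. By Propositions \ref{deg} and \ref{partial} the syzygies of the partial brackets generate $Z_K$, hence every $Z_\pp$. Theorem \ref{B} gives the criterion. The bound on the order follows from Propositions \ref{partial} and \ref{point}.
\end{proof}

\section{Sharpness of the results}

\subsection{The hypotheses of Theorem \ref{B}}\label{S51}

Without a formal solution, nothing less than a full generating set of $Z$ can serve as a criterion. Fix a real symbol, and let $Z'\ne Z$ be generated by real homogeneous syzygies. Choose $d$ and a real functional $\lambda$ on $U_d$ that kills $Z'_d$ but not $Z_d$. Let $\phi_i(x)$ be the form of degree $d-l_i$ with $\p_\tau\phi_i=\lambda(\xi^\tau e_i)$ for $|\tau|=d-l_i$, and let $\phi_i=0$ if $l_i>d$. For the system $F_i=f_i(\p)\cdot u-\phi_i$ we have $z(F)=0$ identically for all $z\in Z'$. But $z(F)$ is a non-zero constant for some $z\in Z_d$.

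Analyticity is needed too. Consider $u_{x^1}=0$, $u_{x^1x^2}=\phi(x^1)$, where $\phi$ is flat at $0$ and non-zero elsewhere. Then $u=0$ is a formal solution at the origin, and $\M=R/(\xi_1)$. The syzygy $z=\xi_2(\xi_2e_1-e_2)$ generates $Z$ at the prime $(\xi_1)$, and $z(F)=0$. However $\E_2$ lies over the line $x^1=0$.

\subsection{Simple characteristics}

\begin{proof}[Proof of Theorem \ref{Cc}, part 3]
Let $R$ have the variables $\xi'=(\xi_1,\dots,\xi_c)$ and $c(c+1)(k-1)$ further variables. Divide the latter into groups of $k-1$, indexed by $0\le i\le c$ and $1\le\alpha\le c$, and let $A_{i\alpha}$ be the product of the variables in a group. Put
$$
f_i=\sum_{\alpha=1}^cA_{i\alpha}\xi_\alpha,\qquad I=(f_0,\dots,f_c),\qquad I'=(f_1,\dots,f_c).
$$

Where $\xi_\alpha\ne0$, the equations express the $A_{i\alpha}$ through the remaining variables. So there the scheme of $I$ is flat over the space of those variables. Its fibers are products of $c+1$ reduced hypersurfaces $\{A_{i\alpha}=\mathrm{const}\}$. Thus outside $\{\xi'=0\}$ it is reduced and of pure codimension $c+1$. In the same way $I'$ has codimension $c$, so $f_1,\dots,f_c$ is a regular sequence. Where $\rank A=c$ we have $I=(\xi')$. The remaining set $\{\xi'=0,\ \rank A<c\}$ has codimension $c+2$, because the map given by the $A_{i\alpha}$ is flat.

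In particular $I$ and $(\xi')$ agree at all primes of codimension $c$. Since $I'$ is unmixed, $I':f_0=I':(\xi')$. The ideal on the right is linked to a complete intersection. So it equals $I'+(\delta)$ with $\delta=\det(A_{i\alpha})_{i\ge1}$, and its quotient ring is Cohen-Macaulay of codimension $c$ (\cite{PS}, \cite[\S21.10]{E}). The exact sequence
$$
0\to R/(I':f_0)\stackrel{f_0}\longrightarrow R/I'\longrightarrow R/I\to0
$$
shows that $R/I$ has projective dimension at most $c+1$. Hence it has no associated prime of codimension greater than $c+1$. By the previous paragraph $I$ is radical. We have $r-m=c$, and $\{\xi'=0\}$ is a component of codimension $c$.

Let $z$ be a syzygy of degree less than $k+\deg\delta=(c+1)k-c$. Then $z_0\in I':f_0$ has degree less than $\deg\delta$, so $z_0\in I'$. Since $f_1,\dots,f_c$ is regular, $z$ is a combination of Koszul relations. Now take the system (\ref{const}) with this symbol and a generic $B$. Its brackets vanish due to the system, so all such $z$ are fulfilled. By Proposition \ref{point} it is compatible at the zero solution to order $(c+1)k-c-1$. By \S\ref{S41} it is not formally integrable.
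\end{proof}

\subsection{Multiple characteristics}\label{S53}

\begin{proof}[Proof of Theorem \ref{Dd}, part 2]
The upper estimate follows from $q=(m+s)k$. For the lower one let $k\ge4$ and $e=\lfloor k/2\rfloor$. Let $N=2\nu+1$ be the largest odd number not exceeding $\binom{e+s-1}{s-1}$. Choose distinct monomials $\mu_1,\dots,\mu_N$ of degree $e$ in $\xi'=(\xi_1,\dots,\xi_s)$. Take further variables $y_{\alpha\beta}$, $1\le\alpha<\beta\le N$, and put $S=\C[y]$, $R=S[\xi']$.

Let $Y$ be the skew matrix with entries $y_{\alpha\beta}^{k-e}$ above the diagonal. Let $\pi$ be the row of its signed Pfaffians of size $2\nu$, which have degree $\nu(k-e)$. The sequence
$$
0\to S\stackrel{\pi}\longrightarrow S^N\stackrel{Y}\longrightarrow S^N\stackrel{\pi^t}\longrightarrow S
$$
is exact for the generic skew matrix \cite{BE}, hence also for $Y$, by flat base change.

Put $f_\alpha=\sum_\beta Y_{\alpha\beta}\mu_\beta$, and consider the scalar system of order $k$
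$$
\xi'^\tau(\p)\,u=0\quad(|\tau|=e+1),\qquad(f_\alpha+\mu_\alpha)(\p)\,u=0\quad(1\le\alpha\le N).
$$
Its symbol ideal is $I=(\xi')^{e+1}+(f_1,\dots,f_N)$. As an $S$-module, $R/I$ is the sum of a free module and the cokernel of $Y$, so it is torsion-free. Hence $(\xi')$ is its only associated prime.

Let $z$ be a syzygy of degree $d<k+\nu(k-e)$, and let $z_\alpha$ be its coefficient of $f_\alpha$. The row $(z_\alpha|_{\xi'=0})$ is killed by $Y$ and has degree less than $\deg\pi$, so it is zero. Thus $\sum z_\alpha\mu_\alpha$ lies in $(\xi')^{e+1}$, and it has degree less than $d$. Therefore $z(F)=(\sum z_\alpha\mu_\alpha)(\p)u\in\J_{d-1}$. By Proposition \ref{point} the system is compatible to order $k+\nu(k-e)-1$. For fixed $s\ge2$ this order grows as a positive multiple of $k^s$.

Finally, $\pi Y=0$ shows that all formal solutions satisfy $g(\p)u=0$, where $g=\sum\pi_\alpha\mu_\alpha$ is homogeneous. If the system were formally integrable, this equation would hold on $\E_{\deg g}$, and so $g\in I$. Then $\pi=wY$ for some $w\in S^N$, whence $\pi\pi^t=wY\pi^t=0$. This is impossible for a non-zero row of real polynomials.
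\end{proof}

\end{document}
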